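\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\allowdisplaybreaks[1]

\begin{document}

\title[Gradient stability on arbitrary domains]{Gradient stability of the $L^p$-Poincar\'e inequality on arbitrary domains with optimal dependence on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$, we prove gradient stability of the $L^p$-Poincar\'e inequality, with the optimal exponent $\max\{2,p\}$, on every domain of finite measure. The best stability constant is shown to equal the relative gap $1-\lambda_1/\lambda_2$ of the Dirichlet $p$-Laplacian up to an explicit factor that depends only on $p$. This removes convexity from a theorem of Yessirkegenov and Zhangirbayev. On convex domains and for $p>2$, it improves the order of their constant from $(r_\Omega/\diam\Omega)^p$ to the optimal $(r_\Omega/\diam\Omega)^2$, where $r_\Omega$ is the inradius. We also determine when the stronger weighted inequality of Fleckinger-Pell\'e and Tak\'a\v{c} holds without boundary regularity: for $p>2$, it holds on all bounded domains of $\R^n$ if and only if $p>n$.
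\end{abstract}
\maketitle

\section{Introduction}

\subsection{The $L^p$-Poincar\'e inequality and the first two eigenvalues}

Let $1<p<\infty$ and let $\Omega\subset\R^n$, $n\ge2$, be a domain, that is, a connected open set. We write $\norm{\cdot}$ for the $L^p$ norm. The best constant in the Poincar\'e inequality is
\[
\lambda_1=\lambda_1(\Omega,p):=\inf\{\norm{\nabla u}^p: u\in W^{1,p}_0(\Omega),\ \norm{u}=1\}.
\]
Our only standing assumption is that \emph{this infimum is attained}. This is automatic when $|\Omega|<\infty$, and it also holds for many domains of infinite measure \cite{BBP}. Then $\lambda_1>0$, and there is a positive minimizer $u_1\in C^{1,\beta}_{\rm loc}(\Omega)$, see \cite{Tol,Vaz}. With $J\xi:=|\xi|^{p-2}\xi$, it satisfies $\norm{u_1}=1$ and
\begin{equation}\label{weak}
\int_\Omega\langle J\nabla u_1,\nabla\varphi\rangle\,dx=\lambda_1\int_\Omega u_1^{p-1}\varphi\,dx,\qquad \varphi\in W^{1,p}_0(\Omega).
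\end{equation}
The second minimax level is
\begin{equation}\label{l2}
\lambda_2=\lambda_2(\Omega,p):=\inf_{\mathcal A}\max_{u\in\mathcal A}\norm{\nabla u}^p .
\end{equation}
Here $\mathcal A$ runs over the compact symmetric subsets of $\{u\in W^{1,p}_0(\Omega):\norm u=1\}$ of genus at least two, meaning that every odd continuous real function on $\mathcal A$ has a zero. If $|\Omega|<\infty$, then $\lambda_1$ is simple and $\lambda_2>\lambda_1$ is the second eigenvalue of $-\Delta_p$, see \cite{Lin,AT,BF}. The fundamental gap and the relative gap are
\[
\Gamma:=\lambda_2-\lambda_1,\qquad \gamma=\gamma(\Omega,p):=1-\lambda_1/\lambda_2 .
\]

\subsection{Stability}

Put
\[
Q(u):=\norm{\nabla u}^p-\lambda_1\norm u^p,\qquad d(u):=\inf_{c\in\R}\norm{\nabla(u-cu_1)},
\]
and let $S(\Omega,p)\ge0$ be the largest constant such that
\begin{equation}\label{stab}
\frac{Q(u)}{\norm{\nabla u}^p}\ge S(\Omega,p)\left(\frac{d(u)}{\norm{\nabla u}}\right)^{\max\{2,p\}},\qquad 0\ne u\in W^{1,p}_0(\Omega).
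\end{equation}
The corresponding estimate for the Sobolev inequality is due to Bianchi and Egnell \cite{BE} for $p=2$ and to Figalli and Zhang \cite{FZ} for $1<p<n$.

For $p>2$ and bounded domains with connected $C^2$ boundary, Fleckinger-Pell\'e and Tak\'a\v{c} \cite{FT} proved the stronger inequality
\begin{equation}\label{FT}
Q(u)\ge c\left(|u^\parallel|^{p-2}\int_\Omega|\nabla u_1|^{p-2}|\nabla u^\perp|^2dx+\norm{\nabla u^\perp}^p\right),
\end{equation}
where $u=u^\parallel u_1+u^\perp$ is the $L^2$-orthogonal decomposition. Bobkov and Kolonitskii \cite{BK} extended it to bounded $C^{1,\alpha}$ domains and to other decompositions, including the one with
\[
u^\parallel=\ell(u):=\int_\Omega u_1^{p-1}u\,dx .
\]
These proofs give no value for $c$.

The work closest to ours is that of Yessirkegenov and Zhangirbayev \cite{YZ}, which builds on their earlier paper \cite{YZ0}. They prove \eqref{stab} on bounded convex domains for all $1<p<\infty$, with an explicit constant of order
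\begin{equation}\label{old}
(r_\Omega/\diam\Omega)^{\max\{2,p\}},
\end{equation}
and they show that the exponent in \eqref{stab} cannot be lowered. For $1<p<2$ they also obtain $S(\Omega,p)>0$ on bounded $C^2$ domains, as conjectured in \cite{FT}. In \cite{YZ2} they find the best constant in the limit $d(u)/\norm{\nabla u}\to0$, for $p>2$ and connected $C^2$ boundary.

\subsection{The fundamental gap}

For $p=2$ the spectral theorem gives $S(\Omega,2)=\gamma(\Omega,2)$. For $p\ne2$, stability has been used to bound the gap from below. In particular, the argument of \cite{YZ}, adapted from Chen and Hauer \cite{CH}, shows that $S(\Omega,p)\le\gamma(\Omega,p)$. On convex domains with $p>2$, Chen and Hauer proved $\gamma\ge c(n,p)(r_\Omega/\diam\Omega)^2$, which is much larger than \eqref{old} on thin domains. It is natural to ask whether the gap in turn controls stability.

\subsection{Main contributions}

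We show that it does, with no hypothesis on the shape or the boundary of $\Omega$. Theorem \ref{main} states that
\begin{equation}\label{two}
\kappa_p\,\gamma(\Omega,p)\le S(\Omega,p)\le\gamma(\Omega,p),\qquad
\kappa_p:=\begin{cases}p(p-1)/96,&1<p<2,\\ 16^{-p},&p\ge2,\end{cases}
\end{equation}
and that $S/\gamma\to1$ as $p\to2$, uniformly in $\Omega$ and $n$. The linear decay of $\kappa_p$ as $p\to1$ and an exponential decay as $p\to\infty$ are unavoidable (Proposition \ref{sharp}). In particular, the identity $S=\gamma$ does not extend to all $p$. On convex domains, \eqref{two} replaces the power $p>2$ in \eqref{old} by the optimal power $2$.

We then turn to the \emph{strong form} of stability,
\begin{equation}\label{strong}
Q(u)\ge c\,\D(u),\qquad \D(u):=\norm{\nabla u}^p-\lambda_1|\ell(u)|^p .
\end{equation}
Since $Q\le\D$, no remainder can be larger than $\D$ by more than a constant factor. For $p>2$, \eqref{strong} is equivalent to \eqref{FT} with $u^\parallel=\ell(u)$. Theorem \ref{dich} shows that \eqref{strong} holds on all bounded domains of $\R^n$ exactly when $p\le2$ or $p>n$.

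\subsection{Strategy of the proof}

Write $F=u/u_1$. We find a level $c$ such that \emph{every} function $u_1G(F)$ with $G(c)=0$ has Rayleigh quotient at least $\lambda_2$. This is a nonlinear version of the classical median argument for Cheeger and Poincar\'e inequalities, see \cite{Maz}. For $p=2$ one would take $G(t)=t-c$. For $p\ne2$ the deficit changes when a constant is added to $F$, and its density degenerates where $F=0$. We therefore construct $G$ so that the deficit density of $u_1G(F)$ is pointwise dominated by that of $u$, while $G$ still controls the distance to $cu_1$. No compactness or linearization is used for \eqref{two}.

For the strong form with $p>n$, we use that $\log|\nabla\log u_1|$ is a strict subsolution of the linearized equation, up to lower order terms. This takes the place of boundary regularity. For $2<p\le n$, we use clusters of small holes to make $u_1$ nearly flat in a sequence of small balls.

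\subsection{Structure of the paper}

Section \ref{prel} states the auxiliary facts and Section \ref{res} the main results. The proofs are in Section \ref{proofs}.

\section{Preliminary results}\label{prel}

\begin{defn}
For vectors or scalars $a,b$, set
\[
R(a,b):=|a+b|^p-|a|^p-p\langle Ja,b\rangle,\qquad \omega(a,b):=|b|^2\max\{|a|,|b|/2\}^{p-2},
\]
with $\omega(a,0)=0$. Also put $k_p:=\frac{p(p-1)}2\,3^{p-2}$.
\end{defn}

In the notation of \cite{YZ}, $R(a,b)=C_p(a+b,b)$. The equivalence of $R$ and $\omega$ is classical and underlies the simplified energy of Pinchover, Tertikas and Tintarev \cite{PTT}. We need to keep track of the constants.

\begin{lem}\label{point}
For $p\ge2$,
\begin{gather}
R(a,b)\le p(p-1)|b|^2\int_0^1(1-s)|a+sb|^{p-2}ds,\label{T}\\
\langle J\xi-J\eta,\xi-\eta\rangle\ge|\xi-\eta|^2\Big(\frac{|\xi|+|\eta|}2\Big)^{p-2},\label{J}\\
\omega(a,b)\le R(a,b)\le k_p\,\omega(a,b).\label{om}
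\end{gather}
For $1<p\le2$ all these inequalities are reversed. For all $p>1$ and real $s\neq0$, $\tau$,
\begin{equation}\label{scale}
R(sa,\tau b)\le\max\{k_p,k_p^{-1}\}\max\{|s|^{p-2}\tau^2,|\tau|^p\}\,R(a,b).
\end{equation}
For $1<p\le2$ and $\theta\ge1$,
\begin{equation}\label{dil}
R(a,\theta b)\le\theta\Big(1+\frac{12(\theta-1)}{p-1}\Big)R(a,b).
\end{equation}
\end{lem}

Let $d\mu:=u_1^p\,dx$, a probability measure. The first identity below is the integrated Picone identity \cite{AH}.

\begin{lem}\label{ident}
If $f$ is Lipschitz and equal to a constant outside a compact subset of $\Omega$, then
\begin{equation}\label{gs}
Q(u_1f)=\int_\Omega R(f\nabla u_1,u_1\nabla f)\,dx .
\end{equation}
For $u\in W^{1,p}_0(\Omega)$,
\begin{equation}\label{Dmin}
\D(u)=\min_{c\in\R}\int_\Omega R\big(c\nabla u_1,\nabla(u-cu_1)\big)dx=Q(u)+\lambda_1\min_{c\in\R}\int_\Omega R\Big(c,\frac u{u_1}-c\Big)d\mu,
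\end{equation}
and both minima are attained at $c=\ell(u)$.
\end{lem}

Let $\mathcal G$ be the class of locally Lipschitz functions $G:\R\to\R$ that are $C^1$ outside a finite set. The next lemma is the only place where $\lambda_2$ enters our lower bounds.

\begin{lem}\label{level}
Let $u\in C_0^\infty(\Omega)$ and $F=u/u_1$. There is $c\in\R$ such that, for every $G\in\mathcal G$ with $G(c)=0$, the function $w=u_1G(F)$ satisfies
\begin{equation}\label{good}
\norm{\nabla w}^p\ge\lambda_2\norm w^p .
\end{equation}
Consequently, $Q(w)\ge\gamma\norm{\nabla w}^p$ and $Q(w)\ge\Gamma\norm w^p$.
\end{lem}

For the counterexample we need a variant of the homogenization theorem of Cioranescu and Murat \cite{CM}; see \cite{AB} for nonlinear energies. Functions are extended by zero outside their domains.

\begin{defn}
Let $U$ be a bounded domain, $0\le V\in C_c(U)$ and $\mathcal F_V(w):=\int_U(|\nabla w|^p+V|w|^p)\,dx$. We say that subdomains $U_j\subset U$ \emph{converge to} $(U,V)$ if the following hold.
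\begin{itemize}
\item[(a)] Every $w\in W_0^{1,p}(U)$ is the $L^p$ limit of some $w_j\in W^{1,p}_0(U_j)$ with $\limsup\norm{\nabla w_j}^p\le\mathcal F_V(w)$.
\item[(b)] If $w_j\in W^{1,p}_0(U_j)$ converge weakly to $w$ in $W_0^{1,p}(U)$ along a subsequence, then $\liminf\norm{\nabla w_j}^p\ge\mathcal F_V(w)$ along that subsequence.
\end{itemize}
\end{defn}

\begin{lem}\label{holes}
{\rm(i)} Suppose that $U_j$ converge to $(U,V)$ and that $\lambda:=\min\{\mathcal F_V(w):w\in W_0^{1,p}(U),\ \norm w=1\}$ has a unique nonnegative minimizer $\psi$. Then $\lambda_1(U_j,p)\to\lambda$, and the normalized positive first eigenfunctions of $U_j$ tend to $\psi$ in $L^p$.

{\rm(ii)} Let $p\le n$ and let $O\subset U$ be an open set containing $\operatorname{supp}V$. There are domains $U_j$ converging to $(U,V)$, each obtained from $U$ by removing finitely many disjoint closed balls contained in $O$.
\end{lem}

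Finally, we quote two eigenvalue estimates. The first comes from a preprint and is used only in Corollary \ref{convex}. The second is used only in Proposition \ref{sharp}.

\begin{thm}[{Chen and Hauer \cite[Theorems 1.7(ii) and 1.8]{CH}}]\label{CH}
If $p\ge2$ and $\Omega$ is bounded and convex, then
\[
\Gamma\ge\frac{2\,\lambda_1^{(p-2)/p}}{5p(p-1)^2(\diam\Omega)^2}.
\]
\end{thm}

\begin{thm}[Brasco and Franzina \cite{BF}]\label{HKS}
If $|\Omega|<\infty$ and $B$ is a ball with $|B|=|\Omega|$, then $\lambda_2(\Omega,p)\ge2^{p/n}\lambda_1(B,p)$.
\end{thm}

\section{Main results}\label{res}

\begin{thm}\label{main}
Let $1<p<\infty$ and let $\Omega\subset\R^n$ be any domain on which $\lambda_1$ is attained. With $\kappa_p$ as in \eqref{two}, every $0\neq u\in W^{1,p}_0(\Omega)$ satisfies
\[
1-\lambda_1\frac{\norm u^p}{\norm{\nabla u}^p}\ge\kappa_p\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\inf_{c\in\R}\left(\frac{\norm{\nabla(u-cu_1)}}{\norm{\nabla u}}\right)^{\max\{2,p\}} .
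\]
More precisely, there is an absolute constant $C_0$ such that
\[
\max\{\kappa_p,\,1-C_0|p-2|\}\,\gamma(\Omega,p)\le S(\Omega,p)\le\gamma(\Omega,p).
\]
\end{thm}

\begin{rem}
Thus gradient stability holds if and only if $\lambda_2>\lambda_1$, and in particular whenever $|\Omega|<\infty$. In that case $u_1$ is bounded, so the map $u\mapsto u^\perp$ of \cite{FT} is a bounded projection of $W_0^{1,p}(\Omega)$ with kernel $\R u_1$. Hence $\norm{\nabla u^\perp}\le C\,d(u)$. The inequality $Q(u)\ge c\norm{\nabla u}^{p-2}\norm{\nabla u^\perp}^2$ conjectured in \cite{FT} for $1<p<2$ therefore needs no boundary regularity.
\end{rem}

The dependence of $\kappa_p$ on $p$ is of the right kind.

\begin{prop}\label{sharp}
On every domain as above, $S(\Omega,p)\le2(p-1)$ for $1<p<2$ and $S(\Omega,p)\le 2p\,2^{-p}$ for $p\ge2$. Hence the largest $\kappa_p^*$ such that $S\ge\kappa_p^*\gamma$ for all $n$ and $\Omega$ satisfies
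\[
\frac{p-1}{96}\le\kappa_p^*\le8(p-1)\quad(1<p<2),\qquad 16^{-p}\le\kappa_p^*\le8p\,2^{-p}\quad(p\ge2).
\]
\end{prop}

For $p>2$ and connected $C^2$ boundary, a more precise upper bound for $S$ is proved in \cite{YZ2} with similar test functions. We do not determine the exact value of $\kappa_p^*$ for $p\ne2$.

\begin{cor}\label{convex}
If $p\ge2$ and $\Omega$ is bounded and convex, then
\[
S(\Omega,p)\ge\frac{16^{-p}}{1+\frac52p(p-1)^2\lambda_1^{2/p}(\diam\Omega)^2}\ge c(n,p)\Big(\frac{r_\Omega}{\diam\Omega}\Big)^2 .
\]
The last exponent $2$ cannot be lowered for any $n\ge2$ and $p\ge2$.
\end{cor}

Our last result settles the range of validity of the strong form.

\begin{thm}\label{dich}
Let $n\ge2$.
\begin{itemize}
\item[(i)] If $1<p\le2$ and $\lambda_1$ is attained on $\Omega$, then $\frac{\gamma}{48}\D(u)\le Q(u)\le\D(u)$ for all $u\in W_0^{1,p}(\Omega)$.
\item[(ii)] If $p>n$ and $|\Omega|<\infty$, then \eqref{strong} holds on $W_0^{1,p}(\Omega)$ with some $c=c(\Omega,p)>0$.
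\item[(iii)] If $2<p\le n$, there is a bounded domain $\Omega\subset\R^n$, with boundary smooth except at one point, on which \eqref{strong} fails for every $c>0$.
\end{itemize}
\end{thm}

\begin{rem}
Let $p>2$. By \eqref{om} and \eqref{Dmin}, the bracket in \eqref{FT} is at least $c(p)\D(u)$ for every decomposition $u=u^\parallel u_1+u^\perp$, and it is comparable to $\D(u)$ when $u^\parallel=\ell(u)$. So in case (iii), \eqref{FT} fails for every decomposition, although \eqref{stab} holds with a positive constant. In case (ii), \eqref{FT} holds with $u^\parallel=\ell(u)$. This covers all planar domains of finite measure and all $p>2$. The constant in (ii) comes from compactness and is not explicit.
\end{rem}

\section{Proofs}\label{proofs}

\begin{proof}[\textbf{Proof of Lemma \ref{point}}]
Let $\varphi(s)=|a+sb|^p$. Then $\varphi'$ is locally absolutely continuous, and $\varphi''$ lies between $p$ and $p(p-1)$ times $|a+sb|^{p-2}|b|^2$. Taylor's formula gives \eqref{T}, and its reverse for $p\le2$.

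Let $p\ge2$. For fixed $|\xi|=r\ge|\eta|=s$, both sides of \eqref{J} are affine in $\langle\xi,\eta\rangle$, so it suffices to check collinear vectors. The two cases follow from
\[
r^{p-1}-s^{p-1}\ge r^{p-2}(r-s)\ge\Big(\frac{r+s}2\Big)^{p-2}(r-s),\qquad \frac{r^{p-1}+s^{p-1}}2\ge\Big(\frac{r+s}2\Big)^{p-1}.
\]
Since $|a+sb|+|a|\ge s|b|$, \eqref{J} gives
\[
R(a,b)=p\int_0^1\langle J(a+sb)-Ja,b\rangle\,ds\ge2^{2-p}|b|^p .
\]
Convexity of $s\mapsto s^{p/2}$ gives $R(a,b)\ge\frac p2|a|^{p-2}|b|^2$. Hence $R\ge\omega$. The bound $R\le k_p\omega$ follows from \eqref{T} and $|a+sb|\le3\max\{|a|,|b|/2\}$. For $p\le2$ the same arguments give the reversed inequalities.

The quantity $\omega(a,b)$ is the maximum (for $p\ge2$) or the minimum (for $p\le2$) of $|a|^{p-2}|b|^2$ and $2^{2-p}|b|^p$. Together with \eqref{om} this gives \eqref{scale}.

Finally, let $p\le2$ and $\theta\ge1$. By convexity of $\varphi$,
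\begin{align*}
R(a,\theta b)-\theta R(a,b)&=\varphi(\theta)-\varphi(1)-(\theta-1)(\varphi(1)-\varphi(0))\\
&\le(\theta-1)(\varphi'(\theta)-\varphi'(0)).
\end{align*}
The reverse of \eqref{J} and $|a|+|a+\theta b|\ge\max\{|a|,|b|\}$ give $\varphi'(\theta)-\varphi'(0)\le2p\theta\,\omega(a,b)$. Since $k_p\ge p(p-1)/6$, \eqref{dil} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{ident}}]
The functions $u_1f$ and $u_1|f|^p$ belong to $W_0^{1,p}(\Omega)$, and
\[
R(f\nabla u_1,u_1\nabla f)=|\nabla(u_1f)|^p-\langle J\nabla u_1,\nabla(u_1|f|^p)\rangle .
\]
Integration and \eqref{weak} give \eqref{gs}. Again by \eqref{weak},
\begin{align*}
\int_\Omega R\big(c\nabla u_1,\nabla(u-cu_1)\big)dx&=\norm{\nabla u}^p-\lambda_1\big(|c|^p+p\,Jc\,(\ell(u)-c)\big).
\end{align*}
The right side equals both $\D(u)+\lambda_1R(c,\ell(u)-c)$ and $Q(u)+\lambda_1\int R(c,u/u_1-c)\,d\mu$. As $R\ge0$, this proves \eqref{Dmin}.
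\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{level}}]
Let $w,\tilde w\in W_0^{1,p}(\Omega)$ be nonzero with $w\tilde w=0$. The $L^p$ unit sphere of their span is admissible in \eqref{l2}. Both $\norm\cdot^p$ and $\norm{\nabla\cdot}^p$ are additive on disjointly supported functions, so
\begin{equation}\label{pair}
\lambda_2\le\max\big\{\norm{\nabla w}^p/\norm w^p,\ \norm{\nabla\tilde w}^p/\norm{\tilde w}^p\big\}.
\end{equation}
Let $I_+$ be the set of $t\in\R$ such that $u_1G(F-t)$ satisfies \eqref{good} for all $G\in\mathcal G$ vanishing on $(-\infty,0]$. Define $I_-$ in the same way, with $G$ vanishing on $[0,\infty)$. By \eqref{pair}, $I_+\cup I_-=\R$. Both sets are nonempty, since $F\in C^1_c(\Omega)$ is bounded.

Both sets are also closed. Indeed, $\nabla F=0$ almost everywhere on each level set of $F$, so dominated convergence shows that $t\mapsto u_1G(F-t)$ is continuous into $W_0^{1,p}(\Omega)$ for each $G\in\mathcal G$.

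Since $\R$ is connected, there is $c\in I_+\cap I_-$. If $G(c)=0$, then \eqref{good} holds for each of the disjointly supported functions $u_1G(\max\{F,c\})$ and $u_1G(\min\{F,c\})$, and hence for their sum $w$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{holes}}]
(i) Property (a) gives $\limsup\lambda_1(U_j,p)\le\lambda$. By Rellich's theorem and (b), each subsequence of the eigenfunctions has a further subsequence converging in $L^p$ to a nonnegative minimizer, along which $\liminf\lambda_1(U_j,p)\ge\lambda$. This minimizer must be $\psi$.

(ii) Tile $\R^n$ by cubes $K_i$ of small side $\eps$ with centres $x_i$, and put $\varrho=\eps^{1+1/n}$. The $p$-capacity of $\overline B_r$ in $B_\varrho$ is
\[
|\mathbb S^{n-1}|\Big(\int_r^\varrho s^{-(n-1)/(p-1)}ds\Big)^{1-p}.
\]
Because $p\le n$, it takes every positive value as $r$ varies in $(0,\varrho)$. Whenever $V(x_i)>0$, remove from $U$ the ball $\overline B_{r_i}(x_i)$ for which this capacity equals $\eps^nV(x_i)$. Call the resulting domain $U_\eps$, and let $\Sigma_\eps$ be the union of the corresponding balls $B_\varrho(x_i)$. Then $\Sigma_\eps\subset O$ for small $\eps$, and $|\Sigma_\eps|\to0$.

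Let $z_\eps$ be $0$ on the holes, $1$ outside $\Sigma_\eps$, and radial and $p$-harmonic in the annuli between. For $w\in C_0^\infty(U)$ we have $wz_\eps\to w$ in $L^p$. Moreover, $\int_{\Sigma_\eps}|\nabla w|^p\to0$, and $\int|w\nabla z_\eps|^p\to\int V|w|^p$ by convergence of Riemann sums. So $\norm{\nabla(wz_\eps)}^p\to\mathcal F_V(w)$. Density and a diagonal argument give (a).

For (b), let $w_\eps\rightharpoonup w$ and let $m_i$ be the mean of $w_\eps$ on $\partial B_\varrho(x_i)$. Passing to spherical means does not increase the energy, so
\[
\int_{\Sigma_\eps}|\nabla w_\eps|^pdx\ge\sum_i\eps^nV(x_i)|m_i|^p .
\]
Integrate along rays from radius $\varrho$ to radius $\eps/2$, and then use the trace and Poincar\'e inequalities at scale $\eps$. This shows that $m_i$ differs from the mean of $w_\eps$ on $K_i$ by at most $C\varrho^{1-n}\int_{K_i}|\nabla w_\eps|$. Since $\eps^n\varrho^{1-n}=\eps^{1/n}$, we obtain
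\[
\Big\|w_\eps-\sum_im_i1_{K_i}\Big\|\le C\eps^{1/n}\norm{\nabla w_\eps}\to0 .
\]
Thus $\sum_i\eps^nV(x_i)|m_i|^p\to\int V|w|^p$. Finally, $1_{U\setminus\Sigma_\eps}\nabla w_\eps\rightharpoonup\nabla w$ in $L^p$, so $\liminf\int_{U\setminus\Sigma_\eps}|\nabla w_\eps|^p\ge\norm{\nabla w}^p$. This proves (b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} and Theorem \ref{dich}(i)}]
For the lower bounds we may assume that $\gamma>0$ and, by density, that $u\in C_0^\infty(\Omega)$. Let $c$ be given by Lemma \ref{level}. If $c=0$, the choice $G(t)=t$ gives $Q(u)\ge\gamma\norm{\nabla u}^p$. This implies all the lower bounds, since $d(u)^p$ and $\D(u)$ are at most $\norm{\nabla u}^p$. Otherwise we replace $u$ by $u/c$, so that $c=1$. Put
\[
F=u/u_1,\qquad h=u-u_1,\qquad a=\nabla u_1,\qquad b=u_1\nabla F .
\]
For $G\in\mathcal G$ and $w=u_1G(F)$, \eqref{gs} reads
\begin{equation}\label{dens}
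Q(u)=\int_\Omega R(Fa,b)\,dx,\qquad Q(w)=\int_\Omega R(G(F)a,G'(F)b)\,dx .
\end{equation}
Both integrands vanish almost everywhere on each level set of $F$. So finitely many values of $F$ can be ignored when we compare them.

\medskip\noindent\textbf{(i) Case $p\ge2$.} Set $E=(Q(u)/\gamma)^{1/p}$. By \eqref{om} and \eqref{dens},
\begin{equation}\label{b}
\norm b\le2^{1-2/p}\gamma^{1/p}E\le2E .
\end{equation}
Choose
\[
G(t)=\begin{cases}t,&t<-1/2,\\-1/2,&|t|\le1/2,\\ t-1,&t>1/2.\end{cases}
\]
The two integrands in \eqref{dens} agree on $\{F<-1/2\}$, and the second vanishes on $\{|F|\le1/2\}$. On $\{F>1/2\}$ we have $|F-1|\le F$, so \eqref{om} gives $R((F-1)a,b)\le k_pR(Fa,b)$. Hence $Q(w)\le k_pQ(u)$. Taylor's formula gives $k_p\le(3+1)^p$, and Lemma \ref{level} yields $\norm{\nabla w}\le4E$.

Almost everywhere,
\[
\nabla h=(F-1)a+b=\begin{cases}(1-1/F)\nabla w+b/F,&F<-1/2,\\ 2(1-F)\nabla w+b,&|F|\le1/2,\\ \nabla w,&F>1/2.\end{cases}
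\]
Thus $|\nabla h|\le3|\nabla w|+2|b|$, and
\begin{equation}\label{16}
d(u)\le\norm{\nabla h}\le16E .
\end{equation}
This proves $S\ge16^{-p}\gamma$.

\medskip\noindent\textbf{(ii) Case $1<p\le2$.} Let $P(t):=R(1,t-1)=|t|^p-pt+p-1$. Choose $G=H^{1/p}$, where
\[
H(t)=\begin{cases}p-1+|t|^p,&t\le0,\\(p-1)(1-t)^2,&0\le t\le1,\\P(t),&t\ge1.\end{cases}
\]
Then $G(1)=0$, and $G\in\mathcal G$ because $2/p\ge1$. We have $P\le2H$. For $t\le0$ this follows from $p|t|\le|t|^p+p-1$, and for $0\le t\le1$ from $t^p\le(2-p)t+(p-1)t^2$. We claim that
\begin{equation}\label{24}
R(G(t)a,G'(t)b)\le24\,R(ta,b),\qquad t\ne0,1 .
\end{equation}
With $\theta=tG'/G=tH'/(pH)$, the left side equals $H|t|^{-p}R(ta,\theta b)$.

If $t<0$, then $\theta=|t|^p/H\in(0,1)$. Convexity of $R$ in its second variable gives $R(ta,\theta b)\le\theta R(ta,b)$. So \eqref{24} holds with constant $1$.

If $0<t<1$, then
\[
(G/t)^{p-2}G'^2=\frac{4(p-1)}{p^2}\,t^{2-p},\qquad |G'|^p=(p-1)(2/p)^p(1-t)^{2-p}.
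\]
Both are at most $4(p-1)$. As $k_p^{-1}\le6/(p-1)$, \eqref{scale} gives \eqref{24}.

If $t>1$, then $Ht^{-p}\theta=1-t^{1-p}$ and $\theta-1=(p-1)(t-1)/H>0$. Since $H'(t)=p(t^{p-1}-1)$ is concave, $H\ge\frac p2(t-1)(t^{p-1}-1)$. By \eqref{dil}, inequality \eqref{24} holds with the constant
\[
(1-t^{1-p})\Big(1+\frac{12(t-1)}H\Big)\le1-t^{1-p}+\frac{24}p\,t^{1-p}\le24 .
\]
This proves the claim. Lemma \ref{level} and \eqref{dens} now give
\[
\Gamma\int_\Omega P(F)\,d\mu\le2\Gamma\norm w^p\le2Q(w)\le48\,Q(u).
\]
By \eqref{Dmin},
\begin{equation}\label{48}
Q(u)\le\D(u)\le\Big(1+\frac{48\lambda_1}\Gamma\Big)Q(u)\le\frac{48}\gamma\,Q(u),
\end{equation}
which is Theorem \ref{dich}(i).

To pass to $d(u)$, put $g=u-\ell(u)u_1$ and $v_s=\ell(u)u_1+sg$ for $0\le s\le1$. Since $\D(u)\ge0$, we have $\norm{\nabla v_0}\le\norm{\nabla u}$, and hence $\norm{\nabla v_s}\le\norm{\nabla u}$. H\"older's inequality gives $\norm{\nabla g}^2\le\norm{\nabla u}^{2-p}\int|\nabla v_s|^{p-2}|\nabla g|^2dx$. By \eqref{Dmin} and the reverse of \eqref{T},
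\begin{equation}\label{Dd}
\D(u)\ge\frac{p(p-1)}2\norm{\nabla u}^{p-2}d(u)^2 .
\end{equation}
Together with \eqref{48}, this proves $S\ge p(p-1)\gamma/96$.

\medskip\noindent\textbf{(iii) Exponents close to $2$.} We may assume $|p-2|\le1/2$, by taking $C_0\ge2$. In this step, $\Lambda$ denotes quantities of the form $1+C|p-2|$ with $C$ absolute.

Let $p\ge2$ and choose $G(t)=\int_1^t\min\{1,|s|\}^{(p-2)/2}ds$. Then $|G'|\le1$ and $|G/t|^{p-2}G'^2\le2^{p-2}$, so $Q(w)\le\Lambda Q(u)$ by \eqref{scale}. We have $|G(t)|\ge\frac2p|t-1|$ for $t\ge0$, and $|G(t)|\ge|t-1|-(2-4/p)$ for $t<0$. Thus $|G(t)|\ge(4/p-1)|t-1|$ for all $t$. By Lemma \ref{level},
\[
\lambda_1\norm h^p\le\Lambda\frac{\lambda_1}\Gamma Q(u)=\Lambda(1-\gamma)E^p .
\]
By \eqref{gs}, \eqref{T}, H\"older's inequality, \eqref{b} and \eqref{16},
\[
Q(h)\le\frac{p(p-1)}2\norm b^2(\norm{\nabla h}+\norm b)^{p-2}\le\Lambda\gamma^{2/p}E^p .
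\]
Adding these bounds and using $\gamma^{2/p}\le\gamma+1-2/p$, we get $\norm{\nabla h}^p\le\Lambda E^p$. Hence $S\ge\gamma/\Lambda$.

Let $p<2$ and choose $G=P^{1/p}$, so that $G^{p-1}G'=Jt-1$. Let $R_q$ denote the remainder for the exponent $q=p/(p-1)>2$. A direct computation and \eqref{om} give
\[
\frac{P(t)}{p-1}=R_q(Jt,1-Jt)\ge\max\big\{|t|^{2-p}|1-Jt|^2,\ 2^{2-q}|1-Jt|^q\big\}.
\]
Therefore $|G/t|^{p-2}G'^2\le1/(p-1)$ and $|G'|^p\le2^{2-p}(p-1)^{1-p}$. By \eqref{scale} and Lemma \ref{level}, $\Gamma\int P(F)\,d\mu\le\Lambda Q(u)$. So \eqref{48} holds with $\Lambda$ in place of $48$, and \eqref{Dd} gives $S\ge\gamma/\Lambda$.

\medskip\noindent\textbf{(iv) The upper bound.} We follow \cite{YZ}. On any set $\mathcal A$ admissible in \eqref{l2}, the odd continuous function $v\mapsto\int\langle J\nabla v,\nabla u_1\rangle\,dx$ has a zero $v$. By convexity, $d(v)=\norm{\nabla v}$. Thus \eqref{stab} gives $S\le1-\lambda_1/\max_{\mathcal A}\norm{\nabla\cdot}^p$. Taking the infimum over $\mathcal A$ yields $S\le\gamma$.
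\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{sharp}}]
The probability measure $\lambda_1^{-1}|\nabla u_1|^pdx$ gives no mass to level sets of $u_1$. So for each $\sigma\in(0,1)$ there is $m>0$ such that $\{u_1<m\}$ has mass $\sigma$. For $u=u_1-t\min\{u_1,m\}$, \eqref{Dmin} and a direct computation give
\[
Q(u)\le\D(u)\le\lambda_1\sigma R(1,-t),\qquad d(u)^p=\lambda_1\min_{c\in\R}\big(\sigma|t-c|^p+(1-\sigma)|c|^p\big).
\]
For $p<2$, take $t=1$ and $\sigma=1/2$. Then $\norm{\nabla u}^p=\lambda_1/2$, $R(1,-1)=p-1$ and $d(u)^2/\norm{\nabla u}^2=2^{2/p-2}\ge1/2$. Hence $S\le2(p-1)$.

For $p\ge2$, take $t=2$ and let $\sigma\to0$. Then $R(1,-2)=2p$ and $d(u)^p/(\lambda_1\sigma)\to2^p$. Hence $S\le2p\,2^{-p}$.

By Theorem \ref{HKS}, a planar disc has $\gamma\ge1-2^{-p/2}>1/4$. This gives the upper bounds for $\kappa_p^*$, and Theorem \ref{main} gives the lower ones.
\end{proof}

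\begin{proof}[\textbf{Proof of Corollary \ref{convex}}]
Combine Theorems \ref{main} and \ref{CH} with $\gamma=(1+\lambda_1/\Gamma)^{-1}$ and $\lambda_1\le\lambda_1(B_1,p)\,r_\Omega^{-p}$.

For optimality, let $\Omega=B'\times(0,T)$ with $T\ge2$, where $B'$ is the unit ball of $\R^{n-1}$. Let $(\lambda',\phi)$ be the first eigenpair of $B'$. Then $\lambda_1\ge\lambda'$. Fix two nonzero disjointly supported functions $\eta_1,\eta_2\in C_0^\infty(0,1)$. By Minkowski's inequality in $L^{p/2}$, the functions $\phi(x')\eta_i(x_n/T)$ have Rayleigh quotients at most $(\lambda'^{2/p}+CT^{-2})^{p/2}$. By \eqref{pair}, $S\le\gamma\le C(n,p)T^{-2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dich}(ii)}]
Here $p>n\ge2$. After a dilation we may assume $\lambda_1=1$. Put $v=\log u_1$ and $X=|\nabla v|$. The function $X$ is continuous in $\Omega$, and by elliptic regularity $v$ is smooth in $\Omega_+=\{X>0\}$. By \eqref{weak}, $-\Delta_pv=1+(p-1)X^p$. That is, for Lipschitz $\psi$ with compact support in $\Omega$,
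\begin{equation}\label{log}
\int_\Omega(1+(p-1)X^p)\,\psi\,dx=\int_\Omega\langle J\nabla v,\nabla\psi\rangle\,dx .
\end{equation}
For $g\in C_c^1(\Omega)$, define
\[
N(g):=\int_\Omega\big(X^{p-2}|\nabla g|^2+(1+X^p)g^2\big)dx .
\]

\noindent\textit{Step 1: an estimate for $\nabla X$.} We use the Bochner computation familiar from gradient estimates for $p$-harmonic functions \cite{KN}. In $\Omega_+$, set
\[
\nu=\nabla v/X,\qquad A=I+(p-2)\,\nu\otimes\nu,\qquad L=\operatorname{div}(X^{p-2}A\nabla\,\cdot\,).
\]
Write $X_\nu=\langle\nabla X,\nu\rangle$ and $\nabla_TX=\nabla X-X_\nu\nu$. Differentiating the equation gives $L\partial_kv=-p(p-1)X^{p-1}\partial_kX$. Since $D^2v\,\nu=\nabla X$, it follows that
\begin{equation}\label{boch}
L(X^2/2)=X^{p-2}\big(|D^2v|^2+(p-2)|\nabla X|^2\big)-p(p-1)X^pX_\nu .
\end{equation}
Let $M$ be the restriction of the form $D^2v$ to $\nu^\perp$. Then $|D^2v|^2=X_\nu^2+2|\nabla_TX|^2+|M|^2$, and
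\begin{align*}
L\log X&=X^{-2}L(X^2/2)-2X^{p-4}\langle A\nabla X,\nabla X\rangle\\
&=X^{p-4}\big((p-2)|\nabla_TX|^2-(p-1)X_\nu^2+|M|^2\big)-p(p-1)X^{p-2}X_\nu .
\end{align*}
The equation for $v$ says that $\operatorname{tr}M=-(p-1)X_\nu-X^{2-p}-(p-1)X^2$. Also $|M|^2\ge(\operatorname{tr}M)^2/(n-1)$. The hypothesis $p>n$ means exactly that $(p-1)^2/(n-1)>p-1$. Young's inequality therefore gives constants $c,C>0$, depending on $n$ and $p$, such that
\[
L\log X\ge cX^{p-4}|\nabla X|^2-C(X^{-p}+X^p)\quad\text{in }\Omega_+ .
\]
Multiply by $\eta(X)g^2$, where $\eta(s)=(\min\{1,s^p\}-\eps)_+$. This function is Lipschitz with compact support in $\Omega_+$. After integration by parts the term containing $\eta'\ge0$ has a favourable sign, and $\eta(X)(X^{-p}+X^p)\le1+X^p$. Thus
\[
c\int\eta(X)X^{p-4}|\nabla X|^2g^2\le C\int(1+X^p)g^2+2(p-1)\int\eta(X)X^{p-3}|\nabla X||g||\nabla g| .
\]
We absorb the last term by Young's inequality and let $\eps\to0$. The result is
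\begin{equation}\label{key}
\int_{\Omega_+}\min\{1,X^p\}\,X^{p-4}|\nabla X|^2g^2\,dx\le CN(g).
\end{equation}

\noindent\textit{Step 2: the set $\{g\in C_c^1(\Omega):N(g)\le1\}$ is precompact in $L^2(\Omega)$.} Fix $0<\eps<1$ and let $\chi(s)=\min\{1,(1+\eps\log(s/\eps))_+\}$. Then $\chi=0$ near $0$, $\chi=1$ on $[\eps,\infty)$ and $0\le s\chi'(s)\le\eps$. Taking $\psi=(1-\chi(X))g^2$ in \eqref{log}, we get
\begin{align*}
\int_\Omega(1-\chi(X))g^2&\le2\int_{\{X<\eps\}}X^{p-1}|g||\nabla g|+\eps\int_{\{0<X<\eps\}}X^{p-2}|\nabla X|g^2\\
&\le C\eps N(g),
\end{align*}
by the Cauchy--Schwarz inequality and \eqref{key}. On the other hand, \eqref{key} shows that $\chi(X)g$ has squared $W_0^{1,2}(\Omega)$ norm at most $C_\eps N(g)$. Since $|\Omega|<\infty$, the embedding $W_0^{1,2}(\Omega)\subset L^2(\Omega)$ is compact. So our set lies within distance $(C\eps)^{1/2}$ of a compact set for every $\eps$, which proves the claim.

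\medskip\noindent\textit{Step 3: $X^{2-p}\in L^1_{\rm loc}(\Omega)$.} This is a local form of an estimate of Damascelli and Sciunzi \cite{DS}, and we follow their method. Fix $g\in C_c^1(\Omega)$. Multiply \eqref{boch} by $\eta(X)g^2$, where $0\le\eta\le1$ is Lipschitz, nondecreasing and zero near $0$. Integrate by parts and absorb as in Step 1, using that $X$ is locally bounded. Letting $\eta\uparrow1$ on $(0,\infty)$, we find $\int_{\Omega_+}X^{p-2}|\nabla X|^2g^2<\infty$. Now take $\psi=g^2\max\{X,\eps\}^{2-p}$ in \eqref{log}. For $I_\eps=\int\psi$, this gives
\[
I_\eps\le2\int_\Omega X|g||\nabla g|+(p-2)\int_{\{X>\eps\}}|\nabla X|g^2\le C_g\big(1+I_\eps^{1/2}\big).
\]
Hence $I_\eps$ stays bounded as $\eps\to0$, and the claim follows by monotone convergence.

\medskip\noindent\textit{Step 4: a weighted Poincar\'e inequality.} Let $\mathcal E(f)=\int X^{p-2}|\nabla f|^2d\mu$ and $\bar f=\int f\,d\mu$. We claim that
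\begin{equation}\label{wp}
\int_\Omega(f-\bar f)^2d\mu\le C(\Omega,p)\,\mathcal E(f),\qquad f\in C_c^1(\Omega).
\end{equation}
On convex domains this inequality was proved, with an explicit constant, in \cite{CH}.

Choose $\varphi_j\in C_0^\infty(\Omega)$ tending to $u_1$ in $W_0^{1,p}(\Omega)$, and put $\zeta_j=\varphi_j/u_1$. Then $\zeta_j\to1$ in $L^2(\mu)$. By H\"older's inequality, \eqref{om} and \eqref{gs},
\[
\mathcal E(\zeta_j)\le\norm{u_1\nabla\zeta_j}^2\le\big(2^{p-2}Q(\varphi_j)\big)^{2/p}\to0 .
\]
Suppose that \eqref{wp} fails. Replacing each function $f$ of a violating sequence by $f-\bar f\zeta_j$ with $j$ large, and normalizing, we obtain $f_k\in C_c^1(\Omega)$ with
\[
\int f_k^2\,d\mu\to1,\qquad\bar f_k\to0,\qquad\mathcal E(f_k)\to0 .
\]
Testing \eqref{weak} with $u_1f_k^2$ gives $\int X^pf_k^2\,d\mu\le2\int f_k^2\,d\mu+4\mathcal E(f_k)$. Hence $N(u_1^{p/2}f_k)$ is bounded. By Step 2, a subsequence of $f_k$ converges in $L^2(\mu)$ to a function of norm $1$ and mean $0$. By Step 3 and the Cauchy--Schwarz inequality, $\nabla f_k\to0$ in $L^1_{\rm loc}(\Omega)$. So the limit is constant, a contradiction.

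\medskip\noindent\textit{Step 5: conclusion.} Let $u\in C_0^\infty(\Omega)$, $F=u/u_1$ and $f=\Phi(F)$, where $\Phi(t)=|t|^{p/2-1}t$. By \eqref{om} and \eqref{gs},
\[
\mathcal E(f)=\frac{p^2}4\int_\Omega|F\nabla u_1|^{p-2}|u_1\nabla F|^2dx\le\frac{p^2}4Q(u).
\]
By \eqref{T}, and by \eqref{J} for the exponent $p/2+1$, we have $R(c,t-c)\le C(p)(\Phi(t)-\Phi(c))^2$. Choose $c$ with $\Phi(c)=\bar f$. Then \eqref{Dmin} and \eqref{wp} give $\D(u)\le CQ(u)$. Density completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dich}(iii)}]
By a \emph{perforated ball} we mean the unit ball $B_1$ with finitely many disjoint closed balls, contained in $B_1$, removed. We write $Q_U$ and $\D_U$ for the functionals of a domain $U$.

\medskip\noindent\textit{Step 1: one cluster of holes.} Let $U$ be a perforated ball, $O$ an open ball with $\overline O\subset U$, and $\tau>0$. We claim that by removing finitely many disjoint closed balls from $O$ we can obtain a perforated ball $U'$ and a function $w\in W_0^{1,p}(U')$ with $Q_{U'}(w)<\tau\D_{U'}(w)$.

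Let $O'$ be a smaller concentric ball, and let $(\lambda,\phi)$ be the first eigenpair of the smooth domain $U\setminus\overline{O'}$. Extended by zero, $\phi$ is continuous. Put $m=\min_{\partial O}\phi>0$. Choose a smooth convex function $\Theta$ on $[0,\infty)$ that is a positive constant near $0$ and satisfies $\Theta(s)=s$ for $s\ge m/2$. Then $0\le\Theta'\le1$ and $\Theta(s)\ge s$. In $O$, define
\[
\psi=\Theta(\phi),\qquad V=\lambda-\lambda\Big(\frac{\phi\,\Theta'(\phi)}{\Theta(\phi)}\Big)^{p-1}+(p-1)\frac{\Theta'(\phi)^{p-2}\Theta''(\phi)|\nabla\phi|^p}{\Theta(\phi)^{p-1}} .
\]
In $U\setminus O$, put $\psi=\phi$ and $V=0$. Then $0\le V\in C_c(O)$ and $0<\psi\in C^1(U)\cap W_0^{1,p}(U)$. By the chain rule,
\[
-\Delta_p\psi+V\psi^{p-1}=\lambda\psi^{p-1}\quad\text{weakly in }U.
\]
On $O'$, the function $\psi$ is constant and $V=\lambda$. Multiply $\psi$ by a constant so that $\norm\psi=1$. The proof of \eqref{gs}, together with \eqref{om}, density and Fatou's lemma, gives
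\[
\mathcal F_V(w)-\lambda\norm w^p\ge2^{2-p}\norm{\psi\nabla(w/\psi)}^p,\qquad w\in W_0^{1,p}(U).
\]
The left side vanishes for $w=\psi$. So $(\lambda,\psi)$ satisfies the hypothesis of Lemma \ref{holes}(i).

Fix $0\ne h\in C_0^\infty(O')$ with $\int h\,dx=0$, and let $w=\psi+th$ with $t>0$ small. Since $\nabla\psi=0$ and $V=\lambda$ on $O'$,
\[
\mathcal F_V(w)-\lambda\norm w^p=t^p\norm{\nabla h}^p,\qquad\int_U\psi^{p-1}w\,dx=1,\qquad\norm w^p-1\ge ct^2,
\]
with $c>0$ independent of $t$. As $p>2$, we may fix $t$ so that $t^p\norm{\nabla h}^p<\tau\lambda(\norm w^p-1)$.

Let $U_j$ be given by Lemma \ref{holes}(ii), and let $w_j\to w$ be as in (a). Write $\ell_j$ for the functional $\ell$ of $U_j$. By Lemma \ref{holes}(i), $\limsup Q_{U_j}(w_j)\le t^p\norm{\nabla h}^p$, while
\[
\D_{U_j}(w_j)\ge\lambda_1(U_j,p)\big(\norm{w_j}^p-|\ell_j(w_j)|^p\big)\to\lambda(\norm w^p-1).
\]
The claim follows with $U'=U_j$ and the function $w_j$, for $j$ large.

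\medskip\noindent\textit{Step 2: iteration.} Let $\Omega_0=B_1$ and $r_0=1/2$. Suppose that $\Omega_{k-1}$ is a perforated ball containing $\overline B_{r_{k-1}}$. Apply Step 1 with $\tau=1/k$ and $\overline O\subset B_{r_{k-1}}\setminus\{0\}$. We obtain a perforated ball $\Omega_k\ni0$ and a function $w_k$ such that
\begin{equation}\label{bad}
Q_W(w_k)<\D_W(w_k)/k
\end{equation}
for $W=\Omega_k$. Since $p\le n$, the space $C_0^\infty(\Omega_k\setminus\{0\})$ is dense in $W_0^{1,p}(\Omega_k)$, so we may take $w_k$ in it.

By the same density, any domains $W_j$ with $\Omega_k\setminus\overline B_{s_j}\subset W_j\subset\Omega_k$ and $s_j\to0$ converge to $(\Omega_k,0)$. Hence, by Lemma \ref{holes}(i), there is $0<r_k<r_{k-1}/2$ with $\overline B_{r_k}\subset\Omega_k\setminus\operatorname{supp}w_k$ such that \eqref{bad} holds for every domain $W$ satisfying $\Omega_k\setminus\overline B_{r_k}\subset W\subset\Omega_k$.

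Finally, put $\Omega=\bigcap_k\Omega_k\setminus\{0\}$. This is the punctured unit ball minus a family of disjoint closed balls that accumulate only at $0$. So it is a bounded domain whose boundary is smooth away from $0$. For every $k$ we have $\Omega_k\setminus\overline B_{r_k}\subset\Omega\subset\Omega_k$. Thus \eqref{bad} holds with $W=\Omega$ for every $k$, and \eqref{strong} fails for every $c>0$.
\end{proof}

\end{document}
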